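# The Bourgain–Brezis–Mironescu–Dávila formula on sub-Riemannian manifolds of arbitrary step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreuml and Mordhorst proved the Bourgain–Brezis–Mironescu–Dávila formula on compact Riemannian manifolds. We compute the exact limits of nonlocal energies of Sobolev and BV functions on every compact sub-Riemannian manifold and every Carnot group. No restriction on the step and no rectifiability hypothesis is needed. Singular points are allowed, and a new energy density appears there. We also prove the heat semigroup formula for the total variation in all these spaces. In Carnot groups this formula was previously conditional on an open blow-up property.

## 1. Introduction

### 1.1. Previous results

Extending [BBM, Da], Kreuml and Mordhorst [KM] proved that on a compact connected Riemannian $n$-manifold

$$
\lim_{\sigma\to0}\iint\frac{|f(x)-f(y)|^p}{d(x,y)^p}\rho_\sigma(d(x,y))\,dV\,dV=
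\begin{cases}c_{n,p}\int|\nabla f|^p\,dV,&p>1,\\ c_{n,1}|Df|(M),&p=1,\end{cases}
$$

for nonincreasing radial mollifiers $\rho_\sigma$. The strongest results known to me beyond the Riemannian setting are the following.

* For **Sobolev functions**, exact limits are known in Carnot groups [Ba, SZ]. For $p>1$ they are also known in classes of metric spaces with Euclidean or Carnot tangents, including equiregular sub-Riemannian examples [Go, HP].
* For **BV functions** on doubling spaces with a Poincaré inequality, there are two-sided bounds [DS, LPZ]. The Euclidean identity can fail in that generality [LPZ].
* With the **heat kernel** as mollifier, the BV limit is known on RCD spaces [BPP] and on Carnot groups with *property (B)* [BMP, GT]. This property says that finite perimeter sets blow up to vertical half-spaces on their reduced boundary. It holds in step two and in some further groups, and is open in general; see [AKL, GT]. On general sub-Riemannian manifolds, the limit is known for indicators of smooth domains without characteristic points [ARR].

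### 1.2. Setting

Let $M$ be a connected smooth $n$-manifold without boundary, $\mu$ a smooth positive measure, and $X=(X_1,\dots,X_m)$ smooth bracket-generating vector fields. We assume one of the following.

* **(C)** $M$ is compact. The rank of $X$ may vary.
* **(G)** $M$ is a Carnot group, $X$ is a left-invariant basis of its first layer, and $\mu$ is Haar measure.

Let $d$ be the Carnot–Carathéodory distance, $V(x,r)=\mu(B(x,r))$, and $X_v=\sum v_jX_j$ for $v\in\mathbb R^m$. Case (C) contains all compact Riemannian manifolds: multiply local orthonormal frames by cutoffs whose squares sum to $1$.

A function $f\in L^p$ belongs to $W^{1,p}$ if $Xf\in L^p$. A function $f\in L^1$ belongs to $BV$ if $Xf$ is a finite $\mathbb R^m$-valued measure, written $Df=\nu|Df|$ with $|\nu|=1$. Put $S^p=W^{1,p}$ for $p>1$, and $S^1=BV$. For an integrand $A$ and $f\in L^p$, write

$$
\int A(z,Df)=\begin{cases}\int A(z,Xf(z))\,d\mu,&p>1,\ f\in W^{1,p},\\ \int A(z,\nu(z))\,d|Df|,&p=1,\ f\in BV,\\ +\infty,&f\notin S^p.\end{cases}
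$$

The tangent cone at $z$ is $\mathbb R^n$ with vector fields $\hat X_j$, distance $\hat d$, balls $\hat B$, and a multiple $\hat\mu_z$ of Lebesgue measure; see (F6) below. Let

$$H_z=\{Xu(z):u\in C_c^\infty(M)\}=\{v:X_v(z)=0\}^\perp .$$

For $\zeta\in H_z$, let $\tau_\zeta$ be the linear function on the cone with $\hat X\tau_\zeta=\zeta$. Put $q_v=e^{\hat X_v}0$ and $\beta(z)=\hat\mu_z(\hat B(0,1))$. Define

$$
A_p(z,\zeta)=\frac1{\beta(z)}\int_{\hat B(0,1)}|\tau_\zeta|^p\,d\hat\mu_z
$$

and, for $|\zeta|=1$,

$$
A^*(z,\zeta)=\int_{-1}^1\frac{\hat\mu_z\big(\hat B(q_{\theta\zeta},1)\cap\{\theta\tau_\zeta<0\}\big)}{\hat\mu_z\big(\hat B(q_{\theta\zeta},1)\big)}\,d\theta .
$$

A point is *regular* if, for each $k$, the brackets of length at most $k$ have constant rank near it. If all points are regular, $M$ is *equiregular*, and $Q$ denotes its homogeneous dimension.

### 1.3. The main theorem

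**Theorem 1.** *Assume (C) or (G). Let $1\le p<\infty$ and $f\in L^p(M)$.*

**(i) Radial mollifiers.** *Let $M$ be equiregular. Suppose that $\rho_\sigma\ge0$ satisfy*

$$\int_0^\infty\rho_\sigma(t)t^{Q-1}dt=1,\qquad \lim_{\sigma\to0}\int_\delta^\infty\rho_\sigma(t)t^{Q-1}dt=0\quad(\delta>0),$$

*and that $t^{-a}\rho_\sigma(t)$ is nonincreasing for some $a$ independent of $\sigma$. Then*

$$
\lim_{\sigma\to0}\iint\frac{|f(x)-f(y)|^p}{d(x,y)^p}\rho_\sigma(d(x,y))\,d\mu\,d\mu=(Q+p)\int\beta(z)A_p(z,Df).
$$

*No monotonicity is needed on Carnot groups, or on compact Riemannian manifolds with their volume measure.*

**(ii) Ball averages.** *Without assuming equiregularity,*

$$
\lim_{r\to0}\int\frac1{V(x,r)}\int_{B(x,r)}\frac{|f(x)-f(y)|^p}{r^p}\,d\mu(y)\,d\mu(x)=
\begin{cases}\int A_p(z,Df),&p>1,\\ \int A^*(z,Df),&p=1.\end{cases}
$$

*At regular points $A^*=A_1$. In general $A^*$ cannot be replaced by $A_1$.*

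**(iii) Fractional seminorms.** *Without assuming equiregularity,*

$$
\lim_{s\uparrow1}\,(1-s)\iint\frac{|f(x)-f(y)|^p}{d(x,y)^{sp}\,V(x,d(x,y))}\,d\mu\,d\mu
$$

*exists, and is finite exactly when $f\in S^p$. It is computed in Section 5. For equiregular $M$ it equals $\frac{Q+p}{p}\int A_p(z,Df)$.*

**(iv) Heat kernel.** *Let $\mathsf p_t$ be the heat kernel of $L=-\sum X_j^*X_j$. Without assuming equiregularity,*

$$
\lim_{t\to0}t^{-p/2}\iint|f(x)-f(y)|^p\,\mathsf p_t(x,y)\,d\mu\,d\mu=\frac{2^p\,\Gamma(\frac{p+1}2)}{\sqrt\pi}\int|Df|^p .
$$

*In particular, $\sqrt{\pi/t}\int_E\int_{M\setminus E}\mathsf p_t\to|D\mathbf 1_E|(M)$ for every set $E$ of finite measure.*

On a Riemannian manifold the integrand in (i) is $|\zeta|^p\int_{\mathbb S^{n-1}}|u_1|^p\,du$. Thus (i) contains the theorem of [KM] and removes its monotonicity hypothesis.

The main novelty is the case $p=1$. To my knowledge all four statements are new for BV functions, already in general Carnot groups. Part (iv) removes property (B) from the theorems of [BMP, GT].

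The key step is Theorem 3.5. In a Carnot group it shows that $\|f(\cdot\,\delta_rh)-f\|_1=o(r)$ whenever $f\in BV$ and $h$ lies in the commutator subgroup. This integrated statement replaces blow-up analysis. We do not prove property (B).

## 2. Standard facts

Fix $\kappa$ such that brackets of length at most $\kappa$ span $TM$. In case (G), let $\kappa$ be the step. A *weight* is a bounded, nonnegative, $d$-uniformly continuous function.

**(F1) Volumes** [NSW]. We have $V(x,2r)\le CV(x,r)$ for all $x,r$. In case (C), $d\le Cd_0^{1/\kappa}$ for a Riemannian distance $d_0$. If $M$ is equiregular, then $V(x,r)\le Cr^Q$ for all $r$, and $V(x,r)\ge cr^Q$ for $r\le1$.

Spheres of a length distance are porous. By Lebesgue differentiation they are therefore null, both in $M$ and in its tangent cones.

**(F2) Poincaré inequality** [Je]. For smooth $f$ and balls $B$ of radius $r\le r_0$,
$\int_B|f-f_B|^p\le Cr^p\int_{2B}|Xf|^p$.
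Summing over a cover with bounded overlap, and using smooth approximation [FSS], gives

$$
\int\frac1{V(x,r)}\int_{B(x,r)}|f(y)-f(x)|^p\,d\mu(y)\,d\mu(x)\le C_fr^p\qquad(f\in S^p,\ r>0).\tag{2.1}
$$

For large $r$ this follows from doubling, which bounds the left side by $C\|f\|_p^p$.

**(F3) The free group.** Let $G$ be the free nilpotent Lie group of step $\kappa$ with first layer $\mathbb R^m$, identified with its Lie algebra. Let $\delta_r$ be its dilations and $\pi:G\to\mathbb R^m$ the projection onto the first layer, which is a homomorphism. Every $h\in G$ is a product $v_1\cdots v_k$ with $v_i\in\mathbb R^m$. For $h$ in a compact set, $k$ and $\sum|v_i|$ can be taken bounded [FS, Lemma 1.40].

**(F4) Campbell–Hausdorff formula** [Hö, RS, NSW]. Each $h\in G$ is a Lie polynomial of degree at most $\kappa$. Substituting the $X_j$ gives a vector field $X_h$. Put

$$x\cdot h=e^{X_h}x,\qquad T_r^hf(x)=f(x\cdot\delta_rh).$$

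In case (C), for bounded $k$ and bounded $h_1,\dots,h_k$, the points

$$x\cdot\delta_r(h_1\cdots h_k)\quad\text{and}\quad(\cdots(x\cdot\delta_rh_1)\cdots)\cdot\delta_rh_k$$

are at $d_0$-distance $O(r^{\kappa+1})$, uniformly in $x$. Their $d$-distance is thus $O(r^{1+1/\kappa})$. In case (G) they coincide. In both cases the diffeomorphisms $x\mapsto x\cdot\delta_rh$ tend uniformly to the identity and have Jacobian $1+O(r)$.

**(F5) Structure of balls** [NSW, Theorems 1, 4 and 7]. Use graded coordinates $h_j$ on $G$, of degrees $d_j$. In case (C) there is $\eta>0$ with the following property. For every $x$ and every sufficiently small $\varrho$ (uniformly in $x$), the coordinates split as $h=(h',h'')$ with $h'\in\mathbb R^n$. Whenever $|h''_j|<(\eta\varrho)^{d_j}$, the map $h'\mapsto x\cdot h$ is injective on a box contained in $\{|h'_j|<\varrho^{d_j}\}$. The image of this box contains $B(x,\eta\varrho)$, and the Jacobian is comparable to $V(x,\varrho)\varrho^{-d'}$, where $d'$ is the total degree of $h'$.

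Change variables in $h'$, integrate in $h''$, and take $\varrho=Rr/\eta$. This gives, for every $R\ge1$, a compact set $\Omega\subset G$ such that

$$
\frac1{V(x,r)}\int_{B(x,Rr)}F\,d\mu\le C_R\int_\Omega F(x\cdot\delta_rh)\,dh\tag{2.2}
$$

for all $x$, all small $r$, and all Borel $F\ge0$. In case (G), the map $h\mapsto\exp X_h$ is linear and surjective in exponential coordinates. There (2.2) follows from Fubini's theorem, translation and dilation.

**(F6) Tangent cones** [Be; ABB, Chapter 10]. Every $z\in M$ has privileged coordinates centred at $z$, with anisotropic dilations $\Delta_r$, such that as $r\to0$:

* $r(\Delta_r^{-1})_*X_j\to\hat X_j$ in $C^\infty_{\rm loc}$, and the $\hat X_j$ are complete and bracket-generating;
* $r^{-1}d(\Delta_rq,\Delta_rq')\to\hat d(q,q')$ locally uniformly, and $\Delta_r^{-1}B(z,Rr)$ stays bounded for each $R$;
* the density of $(\det\Delta_r)^{-1}(\Delta_r^{-1})_\#\mu$ converges locally uniformly to a positive constant, which defines $\hat\mu_z$.

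At a regular point the cone is a Carnot group, the $\hat X_j$ are left-invariant, and $\hat\mu_z$ is Haar measure.

If $u$ is smooth and $Xu(z)=\zeta$, Taylor's formula shows that $(u\circ\Delta_r-u(z))/r$ converges in $C^\infty_{\rm loc}$ to a linear function. Its $\hat X$-gradient is $\zeta$, so it is $\tau_\zeta$.

## 3. Difference quotients

Write $I_t$ for the interval between $0$ and $t$.

**Lemma 3.1.** *Let $Y$ be a complete smooth vector field with bounded divergence, on a manifold with a smooth positive measure $\mu$. Define $J_\theta$ by $(e^{\theta Y})_\#\mu=J_\theta\mu$. If $f\in L^1_{\rm loc}$ and $Yf$ is a Radon measure, then*

$$
(f\circ e^{tY}-f)\,\mu=\int_0^t(e^{-\theta Y})_\#(J_\theta\,Yf)\,d\theta.\tag{3.1}
$$

*If $Yf$ is a finite measure, then for fixed $t$ and $r\to0$,*

$$
\frac{|f\circ e^{rtY}-f|}{r}\,\mu-\int_{I_t}(e^{-r\theta Y})_\#|Yf|\,d\theta\longrightarrow0\quad\text{in total variation}.\tag{3.2}
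$$

*Proof.* For $\psi\in C_c^\infty$, the function $\psi_\theta=J_\theta\,\psi\circ e^{-\theta Y}$ solves $\partial_\theta\psi_\theta=-\operatorname{div}(\psi_\theta Y)$. Hence

$$\frac{d}{d\theta}\int\psi\,f\circ e^{\theta Y}d\mu=\frac d{d\theta}\int\psi_\theta f\,d\mu=\int\psi_\theta\,d(Yf).$$

Integration gives (3.1).

Call the two measures in (3.2) $\alpha_r$ and $\alpha_r'$. By (3.1), $\alpha_r\le e^{Cr}\alpha_r'$. The mass of $\alpha'_r$ equals that of $|tYf|$. Since $(f\circ e^{rtY}-f)/r\to tYf$ in distributions, the lower limit of the mass of $\alpha_r$ is at least this number. So the positive measure $e^{Cr}\alpha_r'-\alpha_r$ has mass tending to zero. ∎

The next lemma shows that the integrands in Theorem 1 are defined almost everywhere.

**Lemma 3.2.** *If $f\in BV$, then $\nu(z)\in H_z$ for $|Df|$-a.e. $z$. If $f\in W^{1,p}$, then $Xf(z)\in H_z$ for $\mu$-a.e. $z$.*

*Proof.* Let $Y=\sum a_jX_j$ with $a\in C_c^\infty(M;\mathbb R^m)$, and let $Z=\{Y=0\}$. The flow of $Y$ fixes $Z$ pointwise. Restricting (3.1) with $t=1$ to $Z$ shows that $(\int_0^1J_\theta\,d\theta)\,Yf$ vanishes on $Z$. Thus $\langle a,\nu\rangle=0$ holds $|Df|$-a.e. on $Z$.

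Fix an auxiliary Riemannian metric. For $I\subset\{1,\dots,m\}$, let $U_I$ be the open set where $(X_i)_{i\in I}$ are independent. For $j\notin I$, let $Y_{I,j}$ be $X_j$ minus its orthogonal projection onto their span. This is a smooth combination of the $X_i$ on $U_I$. Apply the first paragraph to these fields, multiplied by countably many cutoffs exhausting $U_I$.

Given $z$, choose $I$ so that $(X_i(z))_{i\in I}$ is a basis of the span of $X(z)$. All $Y_{I,j}$ then vanish at $z$, and their coefficient vectors span $H_z^\perp$. This proves the first assertion. The second follows by multiplying $f$ by cutoffs. ∎

**Lemma 3.3.** *Let $f\in S^p$. Uniformly for bounded $k$ and bounded $h,h_1,\dots,h_k$,*

$$
\|T_r^{h_1\cdots h_k}f-T_r^{h_1}\cdots T_r^{h_k}f\|_p=O(r^{1+1/\kappa}),\qquad\|T_r^hf-f\|_p=O(r).\tag{3.3}
$$

*If $f\in W^{1,p}$, then $(T_r^hf-f)/r\to\langle\pi h,Xf\rangle$ in $L^p$.*

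*Proof.* Let $\Phi,\Psi$ be diffeomorphisms with $\Phi_\#\mu,\Psi_\#\mu\le C\mu$ and $d(\Phi x,\Psi x)\le\epsilon$ for all $x$. Average

$$|f(\Phi x)-f(\Psi x)|\le|f(\Phi x)-f(y)|+|f(y)-f(\Psi x)|$$

over $y\in B(\Phi x,\epsilon)\subset B(\Psi x,2\epsilon)$. Doubling and (2.1) give $\|f\circ\Phi-f\circ\Psi\|_p\le C_f\epsilon$. With (F4), this proves the first estimate.

Write $h=v_1\cdots v_k$ as in (F3), so that $\pi h=\sum v_i$. Then

$$T_r^{v_1}\cdots T_r^{v_k}f-f=\sum_iT_r^{v_1}\cdots T_r^{v_{i-1}}(T_r^{v_i}f-f).$$

By (3.1), each term has norm $O(r)$. For $f\in W^{1,p}$, identity (3.1) gives

$$\frac{T_r^vf-f}{r}=\int_0^1(X_vf)\circ e^{r\theta X_v}\,d\theta\longrightarrow X_vf\quad\text{in }L^p.$$

The operators $T_r^v$ tend strongly to the identity, so the last assertion follows. ∎

The following lemma says that a commutator can be realized with arbitrarily little motion in any one prescribed direction. Its proof uses a higher-step version of the stretch automorphisms of the Heisenberg group, which appear for instance in [NY].

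**Lemma 3.4.** *Let $h\in\ker\pi$, let $\xi\in\mathbb R^m$ be a unit vector, and let $\epsilon>0$. Then $h=v_1\cdots v_k$ with $v_i\in\mathbb R^m$ and $\sum_i|\langle v_i,\xi\rangle|<\epsilon$.*

*Proof.* Take an orthonormal basis $e_1=\xi,e_2,\dots,e_m$ and $0<\eta<1$. Since $G$ is free, the map

$$e_1\mapsto\eta e_1,\qquad e_j\mapsto\eta^{-\kappa}e_j\quad(j\ge2)$$

extends to an automorphism $\Lambda_\eta$.

A nonzero bracket of the $e_j$ of length between $2$ and $\kappa$ contains some $e_j$ with $j\ge2$, and at most $\kappa-1$ copies of $e_1$. It is therefore an eigenvector of $\Lambda_\eta$ with eigenvalue at least $\eta^{-1}$. These brackets span $\ker\pi$, so $\Lambda_\eta^{-1}h$ stays bounded as $\eta\to0$.

By (F3), $\Lambda_\eta^{-1}h=u_1\cdots u_k$ with $\sum|u_i|\le C$, where $C$ is independent of $\eta$. Put $v_i=\Lambda_\eta u_i$. Then $h=v_1\cdots v_k$ and $\sum|\langle v_i,\xi\rangle|\le C\eta$. ∎

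We will use the following approximation twice.

**(P)** Given a finite Borel partition $(P_l)$ of $M$, there are weights $\varphi_l$ with $\sum\varphi_l=1$ that approximate $\mathbf 1_{P_l}$ arbitrarily well in $L^1(|Df|)$.

To see this, approximate the vector $(\mathbf 1_{P_l})_l$ by a continuous compactly supported map, and compose with the nearest-point projection onto the simplex.

**Theorem 3.5.** *For $f\in BV$, $g,h\in G$, and every weight $\varphi$,*

$$
\lim_{r\to0}\frac1r\int\varphi\,|T_r^hf-T_r^gf|\,d\mu=\int\varphi\,|\langle\pi h-\pi g,\nu\rangle|\,d|Df|.
$$

*Proof.* By (3.3), a change of variables, and uniform continuity of $\varphi$,

$$
\frac1r\int\varphi\,|T_r^{gh}f-T_r^gf|\,d\mu=\frac1r\int\varphi\,|T_r^hf-f|\,d\mu+o(1).\tag{3.4}
$$

It therefore suffices to treat $g=0$. For $h\in\mathbb R^m$, the assertion follows from (3.2).

Put $N_\varphi(h)=\limsup_{r\to0}r^{-1}\int\varphi|T_r^hf-f|\,d\mu$. By (3.4), $N_\varphi(gh)\le N_\varphi(g)+N_\varphi(h)$. Hence every factorization $h=v_1\cdots v_k$ gives

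$$
N_\varphi(h)\le\int\varphi\,W(\nu)\,d|Df|,\qquad W(\xi)=\sum_i|\langle v_i,\xi\rangle|.\tag{3.5}
$$

Let $h\in\ker\pi$ and $\epsilon>0$. By Lemma 3.4 and compactness of the unit sphere, there are finitely many factorizations of $h$ whose functions $W_l$ satisfy $\min_lW_l<\epsilon$ on the sphere. Choose a Borel partition with $W_l(\nu)<\epsilon$ on $P_l$. For weights as in (P), inequality (3.5) gives

$$N_1(h)\le\sum_lN_{\varphi_l}(h)\le\sum_l\int\varphi_lW_l(\nu)\,d|Df|.$$

Letting $\varphi_l\to\mathbf 1_{P_l}$ yields $N_1(h)\le\epsilon|Df|(M)$. Thus $N_1=0$ on $\ker\pi$.

A general $h$ equals $(\pi h)c$ with $c\in\ker\pi$. By (3.4), $\|T_r^hf-T_r^{\pi h}f\|_1=o(r)$. The assertion now follows from the case $h\in\mathbb R^m$. ∎

## 4. A general convergence theorem

Let $k_r(x,y)\ge0$, $0<r<1$, be Borel kernels. We consider three conditions.

**(K1)** There are $c_j\ge0$ with $\sum_{j\ge0}2^{jp}c_j<\infty$ and

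$$k_r(x,y)\le\sum_{j\ge0}c_j\frac{\mathbf 1_{B(x,2^jr)}(y)}{V(x,2^jr)}.$$

**(K2)** For $z\in M$, $\zeta\in H_z$ and $v\in\mathbb R^m$, there is a finite measure $\omega_{z,\zeta,v}$ on $\mathbb R$ with the following property. Suppose that $u\in C_c^\infty$, $Xu(z)=\zeta$, $r_i\to0$, $v_i\to v$, and $x_i=e^{r_iX_{v_i}}z$. Then the image of $k_{r_i}(x_i,\cdot)\mu$ under

$$U_i(y)=\frac{u(y)-u(x_i)}{r_i}$$

converges weakly to $\omega_{z,\zeta,v}$.

**(K3)** There is $c>0$ such that $k_r(x,y)\ge c/V(x,r)$ whenever $r/4<d(x,y)<r$.

Condition (K2) involves only smooth functions. By a diagonal argument, it implies that $\omega_{z,\zeta,v}$ is weakly continuous in $v$. Define

$$K_p(z,\zeta)=\int|t|^p\,d\omega_{z,\zeta,0}(t)$$

and, for $|\zeta|=1$,

$$
\Theta(z,\zeta)=\int_0^\infty\Big[\omega_{z,\zeta,-\theta\zeta}\big((\theta,\infty)\big)+\omega_{z,\zeta,\theta\zeta}\big((-\infty,-\theta)\big)\Big]d\theta .
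$$

If $\omega_{z,\zeta,v}$ is independent of $v$, then $\Theta(z,\zeta)=K_1(z,\zeta)$. Finally, put

$$e_r(x)=r^{-p}\int|f(y)-f(x)|^pk_r(x,y)\,d\mu(y),\qquad E_r(f)=\int e_r\,d\mu.$$

**Theorem 4.1.** *Assume (K1) and (K2).*

(a) *If $f\in W^{1,p}$, $p\ge1$, then $e_r\to K_p(\cdot,Xf)$ in $L^1(\mu)$.*

(b) *If $p=1$ and $f\in BV$, then $\int\varphi e_r\,d\mu\to\int\varphi\,\Theta(\cdot,\nu)\,d|Df|$ for every weight $\varphi$.*

(c) *If (K3) also holds and $f\in L^p\setminus S^p$, then $E_r(f)\to\infty$.*

### Lifting the kernel

Fix $J$ and put $\epsilon_J=\sum_{j>J}2^{jp}c_j$. Split $k_r=k_r^{\rm in}+k_r^{\rm out}$, where $k_r^{\rm in}=k_r\mathbf 1_{\{d<2^Jr\}}$, and split $e_r$ accordingly. For $f\in S^p$, (K1) and (2.1) give

$$\int e_r^{\rm out}\,d\mu\le C_f\epsilon_J.\tag{4.1}$$

Take $\Omega$ from (2.2) with $R=2^J$. For small $r$, the measure $k_r^{\rm in}(x,\cdot)\mu$ is at most $C_J$ times the image of $dh|_\Omega$ under $h\mapsto x\cdot\delta_rh$. Its Radon–Nikodym derivative has a version that is jointly Borel in $(x,y)$: take the upper limit of ratios along a fixed increasing, generating sequence of finite partitions. Composing with $h\mapsto x\cdot\delta_rh$ gives Borel functions $0\le w_r\le C_J$ such that

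$$
\int F(y)k_r^{\rm in}(x,y)\,d\mu(y)=\int_\Omega F(x\cdot\delta_rh)\,w_r(x,h)\,dh\tag{4.2}
$$

for **every** $x$ and every Borel $F\ge0$. We do not need $w_r$ to converge.

**Lemma 4.2.** *Let $z,\zeta,r_i,v_i,v,x_i$ be as in (K2), and let $\xi_i\to\zeta$ in $\mathbb R^m$. Let $\lambda_i$ be the image of $w_{r_i}(x_i,h)\,dh|_\Omega$ under $h\mapsto\langle\xi_i,\pi h\rangle$. These measures have uniformly bounded masses and supports. Every subsequential weak limit $\lambda$ satisfies $\lambda\le\omega:=\omega_{z,\zeta,v}$ and*

$$
(\omega-\lambda)(\{|t|>a\})\le\sum_{j>J}c_j\mathbf 1_{\{a\le2^j|\zeta|\}}\qquad(a>0).\tag{4.3}
$$

*If $\zeta\ne0$, then $\lambda$ has no atoms.*

*Proof.* The bounds on masses and supports follow from $w_r\le C_J$ and compactness of $\Omega$.

Take $u$ and $U_i$ as in (K2). Uniformly on $\Omega$, we have $U_i(x_i\cdot\delta_{r_i}h)=\langle\xi_i,\pi h\rangle+o(1)$. By (4.2), the image of the inner part of the kernel under $U_i$ converges to $\lambda$ along the subsequence. The image of the outer part therefore converges to $\omega-\lambda$, which is thus nonnegative.

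For fixed $j$, we have $|U_i|\le2^j(|\zeta|+o(1))$ on $B(x_i,2^jr_i)$. Now (4.3) follows from (K1), dominated convergence in $j$, and lower semicontinuity of mass on open sets.

If $\zeta\ne0$, the $\lambda_i$ have uniformly bounded densities for large $i$. ∎

In the proofs below, limits in $r$ may be taken along an arbitrary fixed sequence.

### Proof of (a)

Put

$$a_r(x)=\int_\Omega w_r(x,h)\,|\langle\pi h,Xf(x)\rangle|^p\,dh\le C_J|Xf(x)|^p.$$

By (4.2), Lemma 3.3 and dominated convergence in $h$, we have $\|e_r^{\rm in}-a_r\|_1\to0$.

Apply Lemma 4.2 with $z=x$, $v_i=0$ and $\xi_i=\zeta=Xf(x)$. Integrating (4.3) against $pa^{p-1}da$ gives, for a.e. $x$,

$$\limsup_{r\to0}|a_r(x)-K_p(x,Xf(x))|\le\epsilon_J|Xf(x)|^p.$$

Since $J$ is arbitrary, this also shows that $K_p(\cdot,Xf)$ is measurable and integrable. The reverse Fatou lemma and (4.1) give $\limsup_r\|e_r-K_p(\cdot,Xf)\|_1\le C_f\epsilon_J$. Let $J\to\infty$. ∎

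### Proof of (b)

*Step 1: freezing a direction.* For a unit vector $\xi$, define

$$\Theta_r(z,\xi)=\int_\Omega\int_{I_{\langle\xi,\pi h\rangle}}w_r(e^{-r\theta X_\xi}z,h)\,d\theta\,dh .$$

Then $0\le\Theta_r\le C_J$. We claim that for every weight $\varphi$,

$$
\limsup_{r\to0}\Big|\int\varphi e_r^{\rm in}d\mu-\int\varphi\,\Theta_r(\cdot,\xi)\,d|Df|\Big|\le C_J\int\varphi\,|\nu-\xi|\,d|Df|.\tag{4.4}
$$

Fix $h\in\Omega$ and put $t=\langle\xi,\pi h\rangle$. By (4.2), the contribution of $h$ to the first integral is

$$\frac1r\int\varphi(x)\,w_r(x,h)\,|T_r^hf-f|(x)\,d\mu(x).$$

Replace $T_r^h$ by $T_r^{t\xi}$. By Theorem 3.5, the upper limit of the error is at most

$$C_J\int\varphi\,|\langle\pi h-t\xi,\nu\rangle|\,d|Df|\le C_J|\pi h|\int\varphi\,|\nu-\xi|\,d|Df|,$$

because $\pi h-t\xi\perp\xi$.

The convergence in (3.2) is in total variation, so it can be tested against the bounded functions $\varphi w_r(\cdot,h)$. Using also the uniform continuity of $\varphi$, the new expression equals

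$$\int\varphi(z)\Big(\int_{I_t}w_r(e^{-r\theta X_\xi}z,h)\,d\theta\Big)|\langle\xi,\nu(z)\rangle|\,d|Df|(z)+o(1).$$

Finally, $0\le1-|\langle\xi,\nu\rangle|\le|\nu-\xi|$. All terms are bounded uniformly in $h\in\Omega$ and small $r$, by (3.3). Integrating in $h$ and applying the reverse Fatou lemma proves (4.4).

*Step 2: the limit at a fixed point.* For every $z$ and every unit $\zeta\in H_z$, we claim that

$$\limsup_{(r,\xi)\to(0,\zeta)}|\Theta_r(z,\xi)-\Theta(z,\zeta)|\le2\epsilon_J.\tag{4.5}$$

Let $(r_i,\xi_i)\to(0,\zeta)$. By Fubini's theorem, the part of $\Theta_{r_i}(z,\xi_i)$ with $\theta>0$ is $\int_0^\infty\lambda_i^\theta((\theta,\infty))\,d\theta$. Here $\lambda_i^\theta$ is the measure in Lemma 4.2 for $v_i=-\theta\xi_i$. Its subsequential limits have no atoms, so (4.3) gives

$$\limsup_i\big|\lambda_i^\theta((\theta,\infty))-\omega_{z,\zeta,-\theta\zeta}((\theta,\infty))\big|\le\sum_{j>J}c_j\mathbf 1_{\{\theta\le2^j\}}.$$

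The right side has integral $\epsilon_J$ over $(0,\infty)$. The functions $\theta\mapsto\lambda_i^\theta((\theta,\infty))$ are uniformly bounded and vanish outside a fixed bounded interval, so the reverse Fatou lemma applies. The part with $\theta<0$ is treated in the same way. This proves (4.5).

By Lemma 3.2 and (4.5), $\Theta(\cdot,\nu)$ is, off a $|Df|$-null set, a uniform limit of bounded Borel functions as $J\to\infty$. In particular, it is bounded and measurable.

*Step 3: conclusion.* Choose Borel maps $\xi^N$ into the unit sphere with $|\xi^N-\nu|\le1/N$, each taking finitely many values $\xi_l$ on sets $P_l$. Apply (4.4) to $\xi_l$ and $\varphi\varphi_l$, with $\varphi_l$ from (P), and sum over $l$. Since $\Theta_r\le C_J$, we may let $\varphi_l\to\mathbf 1_{P_l}$ to obtain

$$\limsup_{r\to0}\Big|\int\varphi e_r^{\rm in}d\mu-\int\varphi(z)\,\Theta_r(z,\xi^N(z))\,d|Df|\Big|\le\frac{C_J}N\int\varphi\,d|Df|.$$

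Apply the reverse Fatou lemma first in $r$ and then in $N$. By (4.5),

$$\limsup_{r\to0}\Big|\int\varphi e_r^{\rm in}d\mu-\int\varphi\,\Theta(\cdot,\nu)\,d|Df|\Big|\le2\epsilon_J\int\varphi\,d|Df|.$$

Use (4.1) and let $J\to\infty$. ∎

### Proof of (c)

Let $r$ be small and $d(x,y)<r/8$. Choose $x'$ with $d(x,x')=r/2$. Every point of $B(x',r/8)$ has distance in $(r/4,r)$ from both $x$ and $y$. Averaging the triangle inequality over this ball, and using (K3) and doubling, gives

$$|f(x)-f(y)|^p\le Cr^p(e_r(x)+e_r(y)).\tag{4.6}$$

We now use the standard discrete convolution. Cover $M$ by the balls $B_a$ of radius $r/32$ centred on a maximal $r/32$-separated set. The balls $2B_a$ have bounded overlap. Take a partition of unity $\chi_a$ subordinate to them with Lipschitz constants at most $C/r$, so that $|X\chi_a|\le C/r$.

For $f_r=\sum f_{B_a}\chi_a$, we have

$$f_r-f=\sum_a(f_{B_a}-f)\chi_a,\qquad Xf_r=\sum_a(f_{B_a}-f)X\chi_a.$$

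By (4.6), $\int_{2B_a}|f-f_{B_a}|^p\le Cr^p\int_{2B_a}e_r$. Hence

$$r^{-p}\|f_r-f\|_p^p+\|Xf_r\|_p^p\le CE_r(f).$$

If $\liminf_{r\to0}E_r(f)<\infty$, weak compactness in $L^p$, or in measures when $p=1$, gives $f\in S^p$. ∎

## 5. Proof of Theorem 1

### Metric kernels

Writing $d=d(x,y)$, consider for all $r>0$ the kernels

$$
k_r^{(1)}=\frac{\mathbf 1_{\{d<r\}}}{V(x,r)},\qquad
k_r^{(2)}=\frac{\mathbf 1_{\{r/4<d<r\}}}{V(x,d)},\qquad
k_r^{(3)}=r^{-Q}(d/r)^b\,\mathbf 1_{\{d<r\}}.
$$

For the third, assume that $b\ge0$ and that $M$ is equiregular. By (F1), all three satisfy (K1) and (K3). By (2.1), their energies are bounded over all $r>0$ when $f\in S^p$.

To check (K2), use (F6) at $z$. We have $\Delta_{r_i}^{-1}x_i\to q_v$ and $\tau_\zeta(q_v)=\langle\zeta,v\rangle$. Since spheres are null, the rescaled volumes of balls converge. Hence the densities of $(\Delta_{r_i}^{-1})_\#(k_{r_i}(x_i,\cdot)\mu)$ converge almost everywhere, with uniform bounds and uniformly bounded supports. The limit measure is $\hat k_1(q_v,\cdot)\hat\mu_z$, where $\hat k_1$ is the same kernel formed on the cone with $r=1$. Thus (K2) holds with

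$$
\omega_{z,\zeta,v}=\big(\tau_\zeta-\langle\zeta,v\rangle\big)_\#\big(\hat k_1(q_v,\cdot)\,\hat\mu_z\big).\tag{5.1}
$$

At a regular point, $\tau_\zeta$ has constant left-invariant horizontal derivatives, so it is a homomorphism. Left translation then shows that (5.1) is independent of $v$. Hence $\Theta=K_1$ there.

### Part (ii)

For $k^{(1)}$, formula (5.1) gives $K_p=A_p$ and $\Theta=A^*$. Apply Theorem 4.1. The last assertion of (ii) is proved in Section 6.

### Part (iii)

Let $E_r$ be the energy of $k^{(2)}$. We have $\int_d^{4d}r^{-sp-1}dr=(1-4^{-sp})d^{-sp}/(sp)$. By Tonelli's theorem, the expression in (iii) equals

$$\frac{s}{1-4^{-sp}}\int_0^\infty E_r(f)\,(1-s)p\,r^{(1-s)p-1}dr.$$

The range $r\ge1$ contributes $O(1-s)$, because $E_r(f)\le Cr^{-p}\|f\|_p^p$. On $(0,1)$ we integrate against probability measures concentrating at $0$. The limit is therefore $(1-4^{-p})^{-1}\lim_{r\to0}E_r(f)$, which Theorem 4.1 and (5.1) compute.

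In the equiregular case, homogeneity gives

$$\int_{\hat B(0,t)}|\tau_\zeta|^p\,d\hat\mu_z=t^{Q+p}\beta(z)A_p(z,\zeta).\tag{5.2}$$

Hence $K_p=(Q+p)A_p\int_{1/4}^1t^{p-1}dt$, which gives the stated value.

### Part (i)

Increasing $a$ if necessary, assume $b=a-p\ge0$. The function $t^{-a}\rho_\sigma(t)$ decreases to zero. So there is a positive measure $\gamma_\sigma$ on $(0,\infty)$ such that

$$t^{-a}\rho_\sigma(t)=\int_{(t,\infty)}r^{-a-Q}\,d\gamma_\sigma(r)$$

for all but countably many $t$. Tonelli's theorem gives $\gamma_\sigma((0,\infty))=Q+a$ and

$$\gamma_\sigma([2\delta,\infty))\le C\int_\delta^\infty\rho_\sigma(t)t^{Q-1}dt\longrightarrow0.$$

Since spheres are null, the double integral in (i) equals $\int E_r(f)\,d\gamma_\sigma(r)$ for the kernel $k^{(3)}$. It therefore tends to $(Q+a)\lim_{r\to0}E_r(f)$. By (5.2), $K_p=\frac{Q+p}{Q+a}\beta A_p$. Theorem 4.1 gives the formula.

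*Carnot groups without monotonicity.* Use polar coordinates, with measure $\varsigma$ on the unit sphere $\Sigma$ of $M$. The double integral is $\int_0^\infty\rho_\sigma(r)r^{Q-1}D_f(r)\,dr$, where

$$D_f(r)=r^{-p}\int_\Sigma\|f(\cdot\,\delta_rh)-f\|_p^p\,d\varsigma(h).$$

The sphere lifts to a bounded subset of $G$. For $f\in S^p$, Lemma 3.3 and Theorem 3.5 show that $D_f$ is bounded and tends to the right side of (i) as $r\to0$.

For general $f\in L^p$, let $f_\epsilon=\psi_\epsilon*f$ be a smooth mollification by left translates. The Jensen and Fatou inequalities give

$$\liminf_{r\to0}D_f(r)\ge\liminf_{r\to0}D_{f_\epsilon}(r)\ge c\|Xf_\epsilon\|_p^p.$$

So $D_f(r)\to\infty$ unless $f\in S^p$. The formula follows in both cases.

*Riemannian manifolds without monotonicity.* We use geodesic difference quotients; compare [BBN]. Let $Y$ generate the geodesic flow on the unit tangent bundle. This flow preserves Liouville measure. Put $F(x,v)=f(x)$ and $D_f(r)=r^{-p}\|F\circ e^{rY}-F\|_p^p$.

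In distributions $YF=\langle\nabla f,v\rangle$, and integrating $v\,YF$ over each fibre recovers a positive multiple of $\nabla f$. For $f\in S^p$, Lemma 3.1 shows that $D_f$ is bounded and

$$D_f(r)\longrightarrow\int_{\mathbb S^{n-1}}|u_1|^p\,du\int|Df|^p.$$

For $f\notin S^p$, we have $D_f(r)\to\infty$, since the difference quotients converge to $YF$ in distributions.

The polar Jacobian of the exponential map is $r^{n-1}(1+O(r^2))$ for small $r$, and is at most $Cr^{n-1}$ up to the diameter. For small $\delta$, pairs with $d<\delta$ therefore contribute

$$(1+O(\delta^2))\int_0^\delta\rho_\sigma(r)r^{n-1}D_f(r)\,dr.$$

The other pairs contribute at most $C_\delta\|f\|_p^p\int_\delta^\infty\rho_\sigma(r)r^{n-1}dr$. Let $\sigma\to0$ and then $\delta\to0$.

### Part (iv)

The semigroup $P_t=e^{tL}$ preserves constants. For $0<t\le1$ it satisfies the Gaussian bounds [JS, St]

$$\frac{e^{-Cd(x,y)^2/t}}{C\,V(x,\sqrt t)}\le\mathsf p_t(x,y)\le\frac{C\,e^{-d(x,y)^2/(Ct)}}{V(x,\sqrt t)}.$$

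With doubling, these give (K1) and (K3) for $k_r=\mathsf p_{r^2}$. They also give $\int d(x,y)\mathsf p_t(x,y)\,d\mu(y)\le C\sqrt t$.

To check (K2), let $u\in C_c^\infty$ with $Xu(z)=\zeta$, and let $\ell\in\mathbb R$. Put

$$\psi(y)=e^{\mathrm i\ell(u(y)-u(x))/r},\qquad g(\theta)=P_{r^2\theta}\psi(x).$$

The function $\psi$ is smooth and constant outside a compact set, and

$$r^2L\psi=(-\ell^2|Xu|^2+\mathrm i\ell r\,Lu)\psi.$$

The function $|Xu|^2$ is $d$-Lipschitz. So, as $r\to0$ and $x\to z$, the first moment bound gives

$$g'(\theta)=-\ell^2|\zeta|^2g(\theta)+o(1)\quad\text{uniformly on }[0,1].$$

Since $g(0)=1$, we get $g(1)\to e^{-\ell^2|\zeta|^2}$. By Lévy's continuity theorem, (K2) holds with $\omega_{z,\zeta,v}$ the centred Gaussian of variance $2|\zeta|^2$.

This law is independent of $v$, so $\Theta=K_1$ at every point, including singular points. Its $p$-th absolute moment is $2^p\Gamma(\frac{p+1}2)|\zeta|^p/\sqrt\pi$. Theorem 4.1 proves (iv). ∎

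## 6. The singular density is necessary

On $(\mathbb R/2\pi\mathbb Z)^2$ with Lebesgue measure, take $X_1=\partial_x$ and $X_2=(\sin x)^k\partial_y$. Let $f=\mathbf 1_{\{0<x<\pi\}}$. Then $|Df|$ is carried by the singular set $\{\sin x=0\}$, and $\nu=\pm e_1$. The tangent cone there has fields $\partial_x$ and $\pm x^k\partial_y$, and $\tau_{e_1}=x$.

Fix $0\le\theta<1$ and $0<\epsilon<1/6$. The ball $\hat B((\theta,0),1)$ contains

$$\{1+\theta-2\epsilon<x<1+\theta-\epsilon,\ |y|<\epsilon x^k\}.$$

Its area is therefore at least $2\epsilon^2(1+\theta-2\epsilon)^k$.

Along a horizontal path of length less than $1$ from $(\theta,0)$ to $(x,y)$, the first coordinate has modulus at most $(1+\theta+|x|)/2$. Hence $|y|\le((1+\theta+|x|)/2)^k$. The part of the ball where $|x|\le1+\theta-6\epsilon$ thus has area at most $4(1+\theta-3\epsilon)^k$.

It follows that, under normalized area on the ball, $|x|$ concentrates at $1+\theta$ as $k\to\infty$. Taking $\theta=0$ gives $A_1\to1$. For $\theta>0$ the ball lies in $\{x>\theta-1\}$, so the fraction with $x<0$ tends to zero. Symmetry and dominated convergence give $A^*\to0$.

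For large $k$, therefore, $\int A^*(z,Df)\ne\int A_1(z,Df)$. This completes the proof of Theorem 1. ∎
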